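\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb F_{q}}
\newcommand{\Fqm}{\mathbb F_{q^m}}
\newcommand{\ba}{\mathbf a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PG}{PG}

\title{Non-linear maximum rank distance codes and the inverses of linearized binomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper we give a short, self-contained proof that the non-linear codes of Durante and Siciliano are maximum rank distance codes. Every codeword is either a linearized binomial or the inverse of one, and this reduces the theorem to a single identity for trinomials. We also show that the method applies to the codes of Durante, Grimaldi and Longobardi.
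\end{abstract}

\section{Introduction}

Let $\Fq$ be the field of order $q$, and let $\cX$ be a set of $m\times m'$ matrices over $\Fq$, with $m\le m'$. The {\em minimum distance} $d$ of $\cX$ is the least rank of a difference of two distinct members of $\cX$. Delsarte \cite{del} proved the {\em Singleton-like bound}
\[
|\cX|\le q^{m'(m-d+1)}.
\]
In case of equality $\cX$ is a {\em maximum rank distance code} or, with the parameters written as in \cite{ds}, an $(m,m',q;d-1)${\em -MRD code}. It is {\em linear} if it is an $\Fq$-subspace. The same terms are used for sets of bilinear forms and of linear maps.

Linear MRD codes exist for all parameters, by the work of Delsarte \cite{del} and Gabidulin \cite{gab}. Cossidente, Marino and Pavese \cite{cmp} found non-linear $(3,3,q;1)$-MRD codes. Durante and Siciliano \cite[Theorem 2.19]{ds} extended them to a family $\cF_{m,q;I}$ of $(m,m,q;m-2)$-MRD codes, where $q\ge3$, $m\ge3$ and $I\subseteq\Fq\setminus\{0,1\}$. Their proof compares four types of codewords pair by pair, and its main step is a long elimination in a linear system with $m$ unknowns.

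Later, the theorem became a special case of several geometric constructions. Donati and Durante \cite{dd} obtained exterior sets to secant varieties by replacing components of a generalized normal rational curve with subsets of a line. Durante, Grimaldi and Longobardi \cite{dgl} took that result as input and, by forming cones, reached every distance $2\le d\le m-1$. Very recently, Bartoli, Grimaldi and Longobardi \cite{bgl} carried the construction over to the sum-rank metric. They prove that a point set is exterior by means of two results of Neri on skew polynomials of arbitrary degree, namely a bound on root spaces and a norm relation in the case of equality. They then lift the point set through a syndrome map.

In this paper we use the fact that codewords, viewed as linear maps, can be composed and inverted. The difficult codewords of $\cF_{m,q;I}$ are those with $m$ nonzero coefficients. Each of them is a geometric series, and hence is the inverse $P^{-1}$ of a binomial $P$. All other codewords $M$ have at most two terms. The identities
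\[
P(P^{-1}-Q^{-1})Q=Q-P,\qquad P(M-P^{-1})=PM-1
\]
therefore turn any difference of codewords into a map of the same rank with at most three terms, however large $m$ is. No elimination, exterior set or theory of skew polynomials is needed.

The ingredients are not new. Explicit inverses of linearized binomials are known; see Wu \cite{wu}. Our lemma on trinomials is the degree two case of a norm condition of Gow and Quinlan \cite{gq}, and we prove it directly. That condition was applied to MRD codes by Sheekey \cite{she}. It also underlies the non-additive codes of Otal and \"Ozbudak \cite{oo}, and the norm relation used in \cite{bgl} generalizes it. The idea of exchanging norm classes is that of \cite{cmp,ds,dd}. Our contribution is to read the codewords as inverses and to clear denominators; we are not aware of an earlier use of this step for these codes.

The paper has two further sections. Section \ref{sec_2} contains the definition of the codes and the whole proof of the theorem of Durante and Siciliano (Theorem \ref{th_main}). It assumes only the basic properties of the trace and the norm. In Section \ref{sec_3}, which is not needed for that proof, we apply the same two identities to the codes of \cite{dgl}.

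\section{The non-linear MRD codes in the endomorphism ring of a finite field}\label{sec_2}

Let $m\ge3$, and let $\Tr$ and $N$ be the trace and the norm of $\Fqm$ over $\Fq$. We work in the ring of $\Fq$-linear maps from $\Fqm$ to itself, with composition as product. An element $c\in\Fqm$ stands for the map $z\mapsto cz$, and $\sigma$ is the map $z\mapsto z^q$, with inverse $z\mapsto z^{1/q}$. Thus
\begin{equation}\label{eq_rules}
\sigma c=c^q\sigma,\qquad \sigma^m=1,\qquad (c\sigma)^i=c^{1+q+\dots+q^{i-1}}\sigma^i .
\end{equation}

To $\ba=(a_0,\dots,a_{m-1})\in\Fqm^m$ we attach the map $L_\ba=\sum_i a_i\sigma^i$ and, as in \cite{ds}, the bilinear form $f_\ba(y,z)=\Tr(yL_\ba(z))$. The linear correspondence $\ba\mapsto L_\ba$ is injective, because a nonzero polynomial of degree less than $q^m$ cannot vanish on $\Fqm$. Also $\rk(f_\ba)=\rk(L_\ba)$, because the trace form is non-degenerate. We therefore identify $\ba$, $L_\ba$ and $f_\ba$.

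For each $a\in\Fq^*$ choose $\alpha\in\Fqm$ with $N(\alpha)=a$. The codes of \cite{ds} are made of the sets
\begin{align*}
\pi_a&=\{(\lambda x,\lambda\alpha x^q,\dots,\lambda\alpha^{1+q+\dots+q^{m-2}}x^{q^{m-1}})\}
=\Big\{\lambda\sum_{i=0}^{m-1}(\alpha\sigma)^i\,x\Big\},\\
J_a&=\{(\lambda x,0,\dots,0,-\lambda\alpha x^{q^{m-1}})\}=\{\lambda(1-\alpha\sigma^{-1})x\},\\
A_1&=\{(x,0,\dots,0)\}=\Fqm^*,\\
A_2&=\{(0,\dots,0,x)\}=\Fqm^*\,\sigma^{-1},
\end{align*}
where $\lambda$ and $x$ run over $\Fqm^*$. In each line the first expression is the definition and the second follows from (\ref{eq_rules}).

\begin{lemma}\label{lem_inv}
Let $a\in\Fq^*$. Then
\begin{itemize}
\item[i)] $J_a=\{u-v\sigma^{-1}: u,v\in\Fqm^*,\ N(v/u)=a\}$;
\item[ii)] $\pi_a=\{(u-v\sigma)^{-1}: u,v\in\Fqm^*,\ N(v/u)=a\}$ if $a\ne1$, and all these inverses exist.
\end{itemize}
\end{lemma}

\begin{proof}
For either sign, $\lambda(1-\alpha\sigma^{\pm1})x=u-v\sigma^{\pm1}$ with $u=\lambda x$ and $v/u=\alpha x^{q^{\pm1}}/x$. The quotients $x^{q^{\pm1}}/x$ are exactly the elements of norm $1$ (Hilbert's Theorem 90). So the pairs $(u,v)$ that occur are exactly those with $u\neq0$ and $N(v/u)=a$. The minus sign gives i).

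Since $(\alpha\sigma)^m=N(\alpha)=a$, we have
\[
(1-\alpha\sigma)\sum_{i=0}^{m-1}(\alpha\sigma)^i=1-a .
\]
Hence, for $a\ne1$, the set $\pi_a$ consists of the inverses of the maps $((1-a)x)^{-1}(1-\alpha\sigma)\lambda^{-1}$. The two outer factors run independently over $\Fqm^*$, so the plus sign gives ii).
\end{proof}

\begin{lemma}\label{lem_tri}
Let $L=c_0\sigma^{-1}+c_1+c_2\sigma$, with $c_i\in\Fqm$. If $\rk(L)<m-1$, then $N(c_0)=N(c_2)$. In particular, $\rk(L)\ge m-1$ whenever $L\neq0$ and $c_0c_2=0$.
\end{lemma}

\begin{proof}
If $\rk(L)<m-1$, the kernel of $L$ contains elements $z\ne0$ and $tz$ with $t\notin\Fq$. The equation $L(tz)-tL(z)=0$ reads
\[
c_2\,z^q\,(t^q-t)=c_0\,z^{1/q}\,(t^q-t)^{1/q}.
\]
Taking norms and cancelling $N(z)N(t^q-t)\neq0$ gives $N(c_0)=N(c_2)$. If moreover $c_0c_2=0$, then $c_0=c_2=0$, and $L(z)=0$ forces $c_1=0$ as well.
\end{proof}

We can now prove the theorem of Durante and Siciliano.

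\begin{theorem}\label{th_main}
Let $q>2$, $m\ge3$ and $I\subseteq\Fq\setminus\{0,1\}$, and put
\[
\cA=\bigcup_{a\in I}\pi_a\ \cup\bigcup_{b\in\Fq^*\setminus I}J_b\ \cup A_1\cup A_2\cup\{0\}.
\]
Then $\cF_{m,q;I}=\{f_\ba:\ba\in\cA\}$ has size $q^{2m}$ and minimum distance $m-1$, so it is an $(m,m,q;m-2)$-MRD code. If $I\neq\emptyset$, it is not closed under addition, and so it is non-linear.
\end{theorem}

\begin{proof}
Let $\cG=\{r-s\sigma^{-1}:r,s\in\Fqm\}$. By Lemma \ref{lem_inv}, the sets $\{0\}$, $A_1$, $A_2$ and $J_a$, $a\in\Fq^*$, partition $\cG$. Thus $\cA$ arises from $\cG$ by replacing $J_a$ with $\pi_a$ for each $a\in I$. By the same lemma these $\pi_a$ are pairwise disjoint and $|\pi_a|=|J_a|$. They are disjoint from $\cG$, because the coefficient of $\sigma$ is nonzero on $\pi_a$ and, as $m\ge3$, zero on $\cG$. Hence $|\cA|=|\cG|=q^{2m}$.

For two distinct elements of $\cA$ there are three possibilities.
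\begin{itemize}
\item[i)] Both lie in $\cG$. Then so does their difference, which has rank at least $m-1$ by Lemma \ref{lem_tri}.

\item[ii)] Neither lies in $\cG$. Then they are $P^{-1}$ and $Q^{-1}$, with $P\neq Q$ both of the form $u-v\sigma$. Their difference has the same rank as $P(P^{-1}-Q^{-1})Q=Q-P$, and this is at least $m-1$ by Lemma \ref{lem_tri}.

\item[iii)] One is $M=r-s\sigma^{-1}$ and the other is $P^{-1}$, where $P=u-v\sigma$ and $N(v/u)=a\in I$. Their difference has the same rank as
\[
P(M-P^{-1})=PM-1=-us\,\sigma^{-1}+(ur+vs^q-1)-vr^q\,\sigma .
\]
Suppose that this rank is less than $m-1$. Then $M\ne0$, and Lemma \ref{lem_tri} gives $N(us)=N(vr^q)$, that is, $N(s)=aN(r)$. So $M\in J_a$, which is impossible because $J_a$ has been removed.
\end{itemize}
The distance $m-1$ is attained, since $1-\sigma^{-1}\in J_1\subseteq\cA$ has kernel $\Fq$.

Finally, suppose that $\cA$ is closed under addition. As it contains $0$, $A_1$ and $A_2$, it contains $\cG$. So no $J_a$ has been removed, and $I=\emptyset$.
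\end{proof}

\begin{remark}
For $I=\emptyset$ the code is $\cG$, a linear Delsarte--Gabidulin code. The hypothesis $I\ne\emptyset$ is therefore necessary for non-linearity. It is left implicit in \cite[Theorem 2.19]{ds}, whose proof picks an element of $I$.
\end{remark}

\section{The Durante-Grimaldi-Longobardi non-linear MRD codes}\label{sec_3}

Now let $\sigma:z\mapsto z^\sigma$ be any generator of the Galois group of $\Fqm$ over $\Fq$. Define $\pi_a$ and $J_a$ by their expressions in $\sigma$. Lemma \ref{lem_inv} holds with the same proof. In place of Lemma \ref{lem_tri} we quote its general form.

\begin{proposition}[{\cite{gq,gq2}; see \cite[Sections 3.2 and 3.3]{survey}}]\label{prop_gq}
Let $L=c_0+c_1\sigma+\dots+c_k\sigma^k$, with $c_i\in\Fqm$, $c_k\ne0$ and $k<m$. Then $\dim_{\Fq}\ker L\le k$, and equality implies $N(c_0)=(-1)^{mk}N(c_k)$.
\end{proposition}

Fix $2\le d\le m-1$ and $I\subseteq\Fq\setminus\{0,1\}$, and put $k=m-d+1$. Write $[i,j]$ for the set of maps $\sum_{l=i}^{j}c_l\sigma^l$ with $c_l\in\Fqm$. Set $\cG_k=[1-k,0]$ and $\cH=[2-k,-1]$, so that $\cH=\{0\}$ when $k=2$. Let
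\[
J_{a,k}=\{r-s\sigma^{1-k}:r,s\in\Fqm^*,\ N(s/r)=(-1)^{mk}a\}
\]
and
\[
\cC=\Big(\cG_k\setminus\bigcup_{a\in I}(J_{a,k}+\cH)\Big)\cup\bigcup_{a\in I}(\pi_a+\cH).
\]
Since $\sigma^{1-k}=\sigma^d$ and $mk\equiv md\pmod 2$, this is the code $\cC_{\sigma,T}$ of \cite{dgl} with $T=\Fq^*\setminus I$; compare its explicit form in \cite{bgl}. The space $\cH$ is the vertex of their cone.

\begin{theorem}[\cite{dgl}]
The set $\cC$ is an $(m,m,q;d-1)$-MRD code. It is non-linear if $I\ne\emptyset$.
\end{theorem}

\begin{proof}
An element $\sum_i a_i\sigma^i$ of $\pi_a$ equals $a_0\sum_i(\xi\sigma)^i$ with $\xi=a_1/a_0$, so it is determined by $a_0$ and $a_1$. Both coefficients vanish on $\cH$, and $a_1$ vanishes on $\cG_k$ but not on $\pi_a$. Hence the elements of $\bigcup_{a\in I}\pi_a$ lie in distinct cosets of $\cH$, all outside $\cG_k$. The elements of $\bigcup_{a\in I}J_{a,k}$ lie in distinct cosets of $\cH$ inside $\cG_k$. As $|\pi_a|=|J_{a,k}|$, we get $|\cC|=|\cG_k|=q^{mk}$.

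By the Singleton-like bound, it suffices to show that the difference of two distinct codewords has rank at least $d$. By Proposition \ref{prop_gq}, every nonzero element of a set $[i,i+k-1]$ has rank at least $d$. This settles the case of two elements of $\cG_k$. It also settles the case of two elements outside $\cG_k$, since for invertible $P,Q\in[0,1]$ and $h\in\cH$ we have
\[
P(P^{-1}-Q^{-1}+h)Q=Q-P+PhQ\in[2-k,1].
\]

In the remaining case the difference is $M+h-P^{-1}$, where $h\in\cH$, $P=u-v\sigma$ with $N(v/u)=a\in I$, and $M=r-s\sigma^{1-k}\notin J_{a,k}$. It has the same rank as the nonzero map $P(M+h)-1\in[1-k,1]$, whose extreme terms are $-us\,\sigma^{1-k}$ and $-vr^\sigma\sigma$. If this rank were less than $d$, Proposition \ref{prop_gq} would give $r\ne0$ and $N(us)=(-1)^{mk}N(vr)$. This says that $M\in J_{a,k}$, a contradiction.

Finally, $\cC$ contains $\Fqm$, $\Fqm\sigma^{1-k}$ and $\cH$, whose sum is $\cG_k$. So $\cC$ is closed under addition only if $I=\emptyset$.
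\end{proof}

\begin{thebibliography}{99}

\bibitem{bgl} D. Bartoli, G.G. Grimaldi, G. Longobardi, Breaking linearity in the sum-rank metric: MSRD codes from switched $\sigma$-rational normal curves, preprint (2026), arXiv:2610.11887.

\bibitem{cmp} A. Cossidente, G. Marino, F. Pavese, Non-linear maximum rank distance codes, {\em Des. Codes Cryptogr.} {\bf 79} (2016), 597--609.

\bibitem{del} Ph. Delsarte, Bilinear forms over a finite field, with applications to coding theory, {\em J. Combin. Theory Ser. A} {\bf 25} (1978), 226--241.

\bibitem{dd} G. Donati, N. Durante, A generalization of the normal rational curve in $\PG(d,q^n)$ and its associated non-linear MRD codes, {\em Des. Codes Cryptogr.} {\bf 86} (2018), 1175--1184.

\bibitem{dgl} N. Durante, G.G. Grimaldi, G. Longobardi, Non-linear MRD codes from cones over exterior sets, arXiv:2305.19027.

\bibitem{ds} N. Durante, A. Siciliano, Non-linear maximum rank distance codes in the cyclic model for the field reduction of finite geometries, {\em Electron. J. Combin.} {\bf 24 (2)} (2017), \#P2.33. Numbering as in arXiv:1704.02110.

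\bibitem{gab} E.M. Gabidulin, Theory of codes with maximum rank distance, {\em Problemy Peredachi Informatsii} {\bf 21} (1985), 3--16.

\bibitem{gq} R. Gow, R. Quinlan, Galois theory and linear algebra, {\em Linear Algebra Appl.} {\bf 430} (2009), 1778--1789.

\bibitem{gq2} R. Gow, R. Quinlan, Galois extensions and subspaces of alternating bilinear forms with special rank properties, {\em Linear Algebra Appl.} {\bf 430} (2009), 2212--2224.

\bibitem{oo} K. Otal, F. \"Ozbudak, Some new non-additive maximum rank distance codes, {\em Finite Fields Appl.} {\bf 50} (2018), 293--303.

\bibitem{she} J. Sheekey, A new family of linear maximum rank distance codes, {\em Adv. Math. Commun.} {\bf 10} (2016), 475--488.

\bibitem{survey} J. Sheekey, MRD codes: constructions and connections, arXiv:1904.05813.

\bibitem{wu} B. Wu, The compositional inverses of linearized permutation binomials over finite fields, preprint (2013), arXiv:1311.2154.

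\end{thebibliography}
\end{document}
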